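\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{On the number of minimum dominating sets in graphs of given order and domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for fixed $\gamma\geq 3$, the maximum number of minimum dominating sets of a graph with $n$ vertices and domination number $\gamma$ is $\binom{n}{\gamma}-(1+o(1))\,n^{\gamma-1/(\gamma-1)}/\gamma!$, and that explicit graphs attain this value. This settles a problem of Connolly, Gabor, Godbole and Kay. The formula remains true for $\gamma=o(\log n)$, and also for total domination. For larger $\gamma\leq n/2$, we determine the exponential rate at which the proportion of dominating sets must decay, up to a factor of order $\log\log(n/\gamma)$.
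\end{abstract}

\section{Introduction}

Let $G$ be a graph. For a vertex $v$, we write $N(v)$ for its set of neighbours and $N[v]$ for $N(v)\cup\{v\}$. A set of vertices is \emph{dominating} if it meets $N[v]$ for every $v$, and \emph{total dominating} if it meets $N(v)$ for every $v$. The smallest sizes of such sets are the \emph{domination number} $\gamma(G)$ and the \emph{total domination number} $\gamma_t(G)$. We let $\Gamma(G)$ be the number of dominating sets of size $\gamma(G)$, and $\Gamma_t(G)$ the number of total dominating sets of size $\gamma_t(G)$. Let $M(n,\gamma)$ be the largest value of $\Gamma(G)$ over all graphs with $n$ vertices and domination number $\gamma$, and let
\[
p(n,\gamma)=M(n,\gamma)\Big/\binom{n}{\gamma}
\]
be the corresponding proportion. We define $M_t(n,\gamma)$ and $p_t(n,\gamma)$ in the same way for total domination. All logarithms are natural.

The problem of determining these quantities was raised by Godbole, Jamieson and Jamieson \cite{GJJ}. They observed that in a graph with domination number $2$ every pair of vertices may be dominating. For fixed even $\gamma$ they constructed graphs with about $(\sqrt2\,n/\gamma)^\gamma$ minimum dominating sets, and they gave a similar construction for odd $\gamma$. Connolly, Gabor, Godbole and Kay \cite{CGGK} then showed that random graphs do much better, and also proved an upper bound:

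\begin{theorem}[\cite{CGGK}]\label{th:old}
For every fixed $\gamma\geq 3$,
\[
\binom{n}{\gamma}-O\Big(n^{\gamma-\frac{1}{\gamma-1}}\log^{\gamma}n\Big)\leq M(n,\gamma)\leq\binom{n}{\gamma}-\Omega\Big(n^{\gamma-1-\frac{1}{\gamma-1}}\Big).
\]
\end{theorem}

The two estimates for the number of non-dominating sets differ by more than a factor of $n$. Connolly et al.\ asked for these bounds to be tightened, and for good explicit constructions \cite[Section 4]{CGGK}. The journal version of their paper, written with Kelly \cite{CGGKK}, contains an explicit construction with $O(n^{\gamma-1/\gamma})$ non-dominating sets of size $\gamma$.

Here we close the gap in Theorem~\ref{th:old}, including the leading constant. We begin with an upper bound that holds for all values of the parameters.

\begin{theorem}\label{th:UB}
A graph with $n$ vertices and domination number $\gamma\geq2$ has at most
$\big(1-n^{-1/(\gamma-1)}\big)\,n^\gamma/\gamma!$
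minimum dominating sets.
\end{theorem}

A matching construction comes from finite projective spaces.

\begin{theorem}\label{th:LB}
Let $\gamma\geq3$, let $q$ be a prime power and let $n\geq(q+3)^{\gamma-1}$. There is an explicit graph with $n$ vertices and domination number $\gamma$ that has at least
$\big(1-q^{-1}-5q^{-3/2}\big)\,n^\gamma/\gamma!$
minimum dominating sets.
\end{theorem}

Together, these bounds solve the problem, even if $\gamma$ is allowed to grow with $n$:

\begin{theorem}\label{th:main}
If $n\to\infty$ and $3\leq\gamma=o(\log n)$, then
\[
M(n,\gamma)=\binom{n}{\gamma}-(1+o(1))\,\frac{n^{\gamma-\frac{1}{\gamma-1}}}{\gamma!}.
\]
Equivalently, $1-p(n,\gamma)=(1+o(1))\,n^{-1/(\gamma-1)}$.
\end{theorem}

We next consider larger domination numbers. By a theorem of Ore \cite{Ore}, a graph without isolated vertices has $\gamma\leq n/2$, and we restrict ourselves to this range. Our bounds here do not quite match, but their exponents differ only by a factor that is doubly logarithmic in $n/\gamma$.

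\begin{theorem}\label{th:large}
Let $\log n\leq\gamma\leq n/2$ and $L=\log(n/\gamma)$. Then
\[
\exp\Big(-\frac{12\gamma\log(L+2)}{L}\Big)\leq p(n,\gamma)\leq\sqrt2\,\exp\Big(-\frac{\gamma}{400L}\Big).
\]
\end{theorem}

In particular, we can say exactly when almost all sets of size $\gamma$ can be minimum dominating sets.

\begin{corollary}\label{cor:threshold}
Let $\gamma=\gamma(n)$ satisfy $3\leq\gamma\leq n/2$. Then $p(n,\gamma)\to1$ if and only if $\gamma=o(\log n)$.
\end{corollary}

Finally, the graphs of Theorem~\ref{th:LB} also solve the problem for total domination:

\begin{theorem}\label{th:total}
If $n\to\infty$ and $3\leq\gamma=o(\log n)$, then $1-p_t(n,\gamma)=(1+o(1))\,n^{-1/(\gamma-1)}$.
\end{theorem}

\section{Graphs with small domination number}

It is convenient to count ordered tuples of vertices, with repetitions allowed. We say that a tuple \emph{lies in} a set $B$ if all of its entries belong to $B$.

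\subsection{Proof of the upper bound}

The upper bound in Theorem~\ref{th:old} counts the sets that fail to dominate one particular vertex. The following lemma lets us use all vertices at once, without counting any set twice.

\begin{lemma}\label{lem:cover}
Let $k\geq1$, and let $B_1,\dots,B_m$ be subsets of an $n$-element set $V$ such that every $k$-tuple lies in some $B_i$. Then at least $m^{-1/k}n^{k+1}$ of the $(k+1)$-tuples lie in some $B_i$.
\end{lemma}

\begin{proof}
Assign each $k$-tuple to one set $B_i$ in which it lies, and let $a_i$ be the proportion of $k$-tuples assigned to $B_i$. Then $\sum_i a_i=1$ and $a_i\leq(|B_i|/n)^k$. Consider the $(k+1)$-tuples whose last entry belongs to the set assigned to the first $k$ entries. Each of them lies in some $B_i$, and their proportion is
\[
\sum_{i=1}^m a_i\frac{|B_i|}{n}\geq\sum_{i=1}^m a_i^{1+1/k}\geq m\cdot m^{-1-1/k}=m^{-1/k},
\]
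where the second inequality is by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:UB}]
A set fails to be dominating exactly when it is contained in one of the $n$ sets $V(G)\setminus N[v]$. Every $(\gamma-1)$-tuple therefore lies in one of these sets. By Lemma~\ref{lem:cover}, at most $(1-n^{-1/(\gamma-1)})n^\gamma$ of the $\gamma$-tuples lie in none of them. Each minimum dominating set gives $\gamma!$ such tuples.
\end{proof}

\subsection{Proof of the lower bound}

Our graphs are blow-ups of the complements of polarity graphs, which were used by Erd\H{o}s, R\'enyi and S\'os \cite{ERS} in the planar case and by Alon and Krivelevich \cite{AK} in higher dimensions. Since a vertex always dominates itself, the self-orthogonal points need special care.

Let $\gamma\geq1$ and let $q$ be a prime power. Equip $\mathbb{F}_q^\gamma$ with the bilinear form $\sum_i x_iy_i$. A \emph{point} is a subspace of dimension $1$, and a \emph{hyperplane} is a subspace of dimension $\gamma-1$. The number of points is
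\[
N=\frac{q^\gamma-1}{q-1}.
\]
A point is \emph{absolute} if it is orthogonal to itself. In a non-zero solution of $\sum_i x_i^2=0$, the first $\gamma-1$ coordinates are not all zero, and they leave at most two choices for the last one. Hence there are at most $2(q^{\gamma-1}-1)/(q-1)<2N/q$ absolute points.

For $n\geq(1+2/q)N$ we define the graph $G(n,\gamma,q)$ as follows. List the points, with the absolute ones first. Going through this list cyclically, give each of $n$ vertices $v$ a point $\ell(v)$ as its \emph{label}. Two distinct vertices are adjacent if their labels are \emph{not} orthogonal. By our assumption on $n$, every point is used at least once and every absolute point is used at least twice. No point is used more than $\lceil n/N\rceil\leq2n/N$ times.

\begin{claim}\label{cl:domination}
The graph $G(n,\gamma,q)$ has domination number $\gamma$, and any $\gamma$ vertices with linearly independent labels form a dominating set.
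\end{claim}

\begin{proof}
Let $D$ consist of $\gamma$ vertices with independent labels, and let $v$ be any vertex. The labels of $D$ span $\mathbb{F}_q^\gamma$, so there is $u\in D$ such that $\ell(u)$ is not orthogonal to $\ell(v)$. Then $u\in N[v]$. Thus $D$ is dominating.

Now suppose that $S$ is a dominating set of size $\gamma-1$. Let $U$ be the span of its labels, and let $d=\dim U^\perp\geq1$, so that $\dim U=\gamma-d$. A vertex whose label lies in $U^\perp$ has no neighbour in $S$, so it must belong to $S$. Since every point is a label, it follows that $U^\perp\subseteq U$. All points of $U^\perp$ are therefore absolute, and each of them is the label of at least two vertices of $S$. There are at least $d$ such points, so $S$ has at most $\gamma-1-d$ distinct labels. This contradicts $\dim U=\gamma-d$.
\end{proof}

Let $\mu$ be the distribution of the label of a uniformly random vertex, so that $\mu(x)\leq2/N$ for every point $x$. For a subspace $W$, we write $\mu(W)$ for the total probability of its points. A subspace of dimension $i$ has $(q^i-1)/(q-1)\leq q^{i-\gamma}N$ points, and so
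\begin{equation}\label{eq:subspace}
\mu(W)\leq2q^{\dim W-\gamma}.
\end{equation}
For hyperplanes we cannot afford the factor $2$. The next claim, a standard second moment calculation, removes it on average. Let $\theta=(q^{\gamma-1}-1)/(q^\gamma-1)<1/q$ be the proportion of points that lie in a given hyperplane.

\begin{claim}\label{cl:variance}
If $\gamma\geq3$, then $\sum_H(\mu(H)-\theta)^2\leq1/q$, where $H$ runs over all hyperplanes.
\end{claim}

\begin{proof}
Put $g(x)=\mu(x)-1/N$. Then $\sum_x g(x)=0$ and $\sum_x g(x)^2=\sum_x\mu(x)^2-1/N\leq1/N$. Any two distinct points lie in $\lambda=(q^{\gamma-2}-1)/(q-1)$ common hyperplanes, and each point lies in $\lambda+q^{\gamma-2}$ hyperplanes. Hence
\[
\sum_H(\mu(H)-\theta)^2=\sum_H\Big(\sum_{x\subseteq H}g(x)\Big)^2
=q^{\gamma-2}\sum_x g(x)^2+\lambda\Big(\sum_x g(x)\Big)^2\leq\frac{q^{\gamma-2}}{N}.
\]
As $N\geq q^{\gamma-1}$, the claim follows.
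\end{proof}

\begin{claim}\label{cl:independent}
Let $X_1,\dots,X_\gamma$ be independent samples from $\mu$.
\begin{enumerate}
\item[(i)] If $\gamma\geq3$, they are linearly dependent with probability at most $q^{-1}+5q^{-3/2}$.
\item[(ii)] If $q=3$, they are linearly independent with probability at least $2/9$.
\end{enumerate}
\end{claim}

\begin{proof}
For $1\leq i\leq\gamma-1$, let $A_i$ be the event that $X_1,\dots,X_i$ are linearly independent and $X_{i+1}$ lies in their span. The points are dependent exactly when some $A_i$ occurs. By \eqref{eq:subspace},
\[
\sum_{i=1}^{\gamma-2}\mathbb{P}(A_i)\leq\sum_{i=1}^{\gamma-2}2q^{i-\gamma}\leq\frac{2}{q(q-1)}\leq3q^{-3/2}.
\]
To handle $A_{\gamma-1}$, let $\pi(H)$ be the probability that $X_1,\dots,X_{\gamma-1}$ span the hyperplane $H$. We have $\sum_H\pi(H)\leq1$. For $\gamma\geq3$ we also have $\pi(H)\leq\mu(H)^{\gamma-1}\leq(2/q)^2$, and so $\sum_H\pi(H)^2\leq(2/q)^2$. The Cauchy--Schwarz inequality and Claim~\ref{cl:variance} now give
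\[
\mathbb{P}(A_{\gamma-1})=\sum_H\pi(H)\mu(H)\leq\theta+\sum_H\pi(H)\,|\mu(H)-\theta|\leq q^{-1}+2q^{-3/2}.
\]
This proves (i).

For (ii), we expose the points one at a time. By \eqref{eq:subspace}, the probability that each avoids the span of the earlier ones is at least
\[
\prod_{i\geq1}(1-2\cdot3^{-i})\geq\frac13\Big(1-\sum_{i\geq2}2\cdot3^{-i}\Big)=\frac29.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LB}]
Since $\gamma\geq3$ and $q\geq2$,
\[
\Big(1+\frac2q\Big)N\leq q^{\gamma-1}\Big(1+\frac{3}{q-1}\Big)\leq q^{\gamma-1}\Big(1+\frac3q\Big)^2\leq(q+3)^{\gamma-1}\leq n,
\]
so $G(n,\gamma,q)$ is defined. By Claim~\ref{cl:independent}(i), at least $(1-q^{-1}-5q^{-3/2})n^\gamma$ of the $\gamma$-tuples of vertices have linearly independent labels. The entries of such a tuple are distinct, and by Claim~\ref{cl:domination} they form a minimum dominating set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
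Let $z=n^{1/(\gamma-1)}$. Our assumptions imply that $z\to\infty$ and $z\leq\sqrt n$. Let $q$ be the largest prime not exceeding $z-3$. By the prime number theorem, $q=(1-o(1))z$, so Theorems~\ref{th:UB} and \ref{th:LB} give
\[
M(n,\gamma)=\Big(1-\frac{1+o(1)}{z}\Big)\frac{n^\gamma}{\gamma!}.
\]
It remains to note that $n^\gamma/\gamma!=(1+O(\gamma^2/n))\binom n\gamma$ and that $\gamma^2/n=o(1/z)$.
\end{proof}

\section{Graphs with large domination number}

Throughout this section, $n$ and $\gamma$ are as in Theorem~\ref{th:large}, so that $L=\log(n/\gamma)\geq\log2$.

\subsection{Proof of the upper bound}

A \emph{transversal} of a hypergraph is a set of vertices that meets every edge. The dominating sets of a graph are the transversals of the hypergraph formed by its closed neighbourhoods, which has at most $n$ edges.

We first treat hypergraphs whose edges are all small, by the counting argument behind the monotone local search of Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS}. We then remove large edges one at a time with Schuler's branching rule \cite{Schuler}. To keep track of the cost of this branching, we use a two-parameter induction with exponential weights, of the kind applied to forests by Alvarado, Dantas, Mohr and Rautenbach \cite{ADMR} and by Petr, Portier and Versteegen \cite{PPV}.

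Set
\[
w=\Big\lceil\frac{32nL}{\gamma}\Big\rceil,\qquad j=\Big\lfloor\frac{n}{4w}\Big\rfloor,\qquad\eta=\exp\Big(-\frac{\gamma w}{2n}\Big),
\]
and note that $j\leq\gamma$. We call an edge \emph{large} if it has more than $w$ vertices. For integers $i,s\geq0$ with $iw\leq n$, a hypergraph has \emph{type $(i,s)$} if it has $n-iw$ vertices, at most $s$ large edges, and no transversal of size less than $\gamma$. Empty edges are allowed. We write $T(\mathcal H)$ for the number of transversals of $\mathcal H$ of size $\gamma$.

\begin{claim}\label{cl:small-edges}
If $\mathcal H$ has type $(i,0)$, then $T(\mathcal H)\leq2^{-j/2}\eta^i\binom n\gamma$.
\end{claim}

\begin{proof}
Every set of fewer than $\gamma$ vertices misses some edge, and a transversal containing this set must also contain one of the at most $w$ vertices of that edge. Applying this $j$ times, we see that a set of size $\gamma-j$ is contained in at most $w^j$ transversals of size $\gamma$. Double counting gives $T(\mathcal H)\binom\gamma j\leq\binom{n}{\gamma-j}w^j$. Moreover,
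\[
\binom n\gamma\binom\gamma j=\binom{n}{\gamma-j}\binom{n-\gamma+j}{j}
\qquad\text{and}\qquad
\binom{n-\gamma+j}{j}\geq(2w)^j.
\]
The inequality is trivial if $j=0$, and otherwise follows from $(n-\gamma+j)/j\geq n/(2j)\geq2w$. Hence $T(\mathcal H)\leq2^{-j}\binom n\gamma$. We also have
\[
T(\mathcal H)\leq\binom{n-iw}{\gamma}\leq\Big(1-\frac{iw}{n}\Big)^\gamma\binom n\gamma\leq\eta^{2i}\binom n\gamma.
\]
The claimed bound is the geometric mean of these two bounds.
\end{proof}

\begin{claim}\label{cl:induction}
If $\mathcal H$ has type $(i,s)$, then $T(\mathcal H)\leq2^{-j/2}\eta^i(1-\eta)^{-s}\binom n\gamma$.
\end{claim}

\begin{proof}
We use induction on $s+n-iw$. By Claim~\ref{cl:small-edges}, we may assume that $\mathcal H$ has a large edge $E$. In particular, $s\geq1$ and $(i+1)w\leq n$. Choose $W\subset E$ with $|W|=w$. The transversals of $\mathcal H$ fall into two classes:
\begin{itemize}
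\item Those that meet $W$. These are the transversals of the hypergraph $\mathcal H_1$ obtained by replacing the edge $E$ with $W$.
\item Those that avoid $W$. These are the transversals of the hypergraph $\mathcal H_2$ obtained by removing $W$ from the vertex set and from every edge.
\end{itemize}
It follows that neither hypergraph has a transversal of size less than $\gamma$. Thus $\mathcal H_1$ has type $(i,s-1)$ and $\mathcal H_2$ has type $(i+1,s)$. By induction,
\[
T(\mathcal H)=T(\mathcal H_1)+T(\mathcal H_2)\leq2^{-j/2}\eta^i(1-\eta)^{-s}\binom n\gamma\big((1-\eta)+\eta\big),
\]
as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:large}]
The closed neighbourhoods of a graph with $n$ vertices and domination number $\gamma$ form a hypergraph of type $(0,n)$. By Claim~\ref{cl:induction},
\[
p(n,\gamma)\leq2^{-j/2}(1-\eta)^{-n}.
\]
Since $nL/\gamma\geq1$, we have $w\leq33nL/\gamma$, and hence $j\geq\gamma/(132L)-1$. Furthermore, $\eta\leq e^{-16L}\leq1/2$, so
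\[
-n\log(1-\eta)\leq2n\eta\leq2\gamma e^{-15L}\leq10^{-4}\,\frac{\gamma}{L}.
\]
The last step uses that $2Le^{-15L}$ is decreasing for $L\geq\log2$. The bound follows, because $(\log2)/264-10^{-4}>1/400$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\gamma=o(\log n)$, then $p(n,\gamma)\to1$ by Theorem~\ref{th:main}. Otherwise there is a constant $c>0$ such that $\gamma\geq c\log n$ for infinitely many $n$. For those $n$ that also satisfy $\gamma\leq n^{1/3}$, Theorem~\ref{th:UB} gives $p(n,\gamma)\leq1-e^{-2/c}+o(1)$. For those with $\gamma>n^{1/3}$, the bound just proved gives $p(n,\gamma)=o(1)$.
\end{proof}

\subsection{Proof of the lower bound}

We take a disjoint union of graphs from Section~2, all defined over $\mathbb{F}_3$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:large}]
Let $k=\lceil L/2\rceil$ and $r=\lceil\gamma/k\rceil$, and write $\gamma=k_1+\dots+k_r$ with $1\leq k_i\leq k$. Choose integers $n_i\geq\lfloor k_in/\gamma\rfloor$ with sum $n$.

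The graph $G_i=G(n_i,k_i,3)$ is defined provided that $n_i\geq\frac56(3^{k_i}-1)$. If $k_i=1$, this holds because $n_i\geq2$. If $k_i\geq2$, then $n/\gamma=e^L>e^{2(k_i-1)}>7^{k_i-1}$, and so $n_i\geq2\cdot7^{k_i-1}\geq3^{k_i}$.

By Claims~\ref{cl:domination} and \ref{cl:independent}(ii), $G_i$ has domination number $k_i$ and $\Gamma(G_i)\geq\frac29\,n_i^{k_i}/k_i!$. Bernoulli's inequality gives
\[
n_i^{k_i}\geq\Big(\frac{k_in}{\gamma}\Big)^{k_i}\Big(1-\frac{\gamma}{k_in}\Big)^{k_i}\geq\frac12\Big(\frac{k_in}{\gamma}\Big)^{k_i}.
\]
Combining this with $k_i!\leq e\sqrt{k_i}\,(k_i/e)^{k_i}$, we obtain
\[
\Gamma(G_i)\geq\frac{1}{9e\sqrt k}\Big(\frac{en}{\gamma}\Big)^{k_i}.
\]
The disjoint union of $G_1,\dots,G_r$ has $n$ vertices, domination number $\gamma$ and $\prod_i\Gamma(G_i)$ minimum dominating sets. As $\binom n\gamma\leq(en/\gamma)^\gamma$, this shows that $p(n,\gamma)\geq(9e\sqrt k)^{-r}$.

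Finally, $\gamma\geq\log n\geq L$ gives $r\leq2\gamma/L+1\leq3\gamma/L$. We also have $k\leq L+2$ and $\log(9e)\leq3.5\log(2+\log2)$, so that $\log(9e\sqrt k)\leq4\log(L+2)$. This completes the proof.
\end{proof}

\section{Minimum total dominating sets}

\begin{lemma}\label{lem:total}
Let $\gamma\geq3$, let $q\geq7$ be a prime power and let $n\geq(q+3)^{\gamma-1}$. Then $G=G(n,\gamma,q)$ has total domination number $\gamma$, and
\[
\Gamma_t(G)\geq\big(1-q^{-1}-5q^{-3/2}-12q^{-2}\big)\frac{n^\gamma}{\gamma!}.
\]
\end{lemma}

\begin{proof}
Choose vertices $v_1,\dots,v_\gamma$ independently and uniformly at random. If their labels are linearly independent, they form a dominating set of size $\gamma$. This set is total dominating unless, for some $i$, all the other labels lie in the hyperplane $\ell(v_i)^\perp$. By \eqref{eq:subspace}, the latter event has probability at most $\gamma(2/q)^{\gamma-1}\leq12q^{-2}$. Together with Claim~\ref{cl:independent}(i), this gives the stated number of total dominating sets of size $\gamma$. That number is positive for $q\geq7$, so $\gamma_t(G)\leq\gamma$. Conversely, $\gamma_t(G)\geq\gamma(G)=\gamma$.
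\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:total}]
Let $G$ have $n$ vertices and total domination number $\gamma$. Applying Lemma~\ref{lem:cover} to the $n$ sets $V(G)\setminus N(v)$, we get $\Gamma_t(G)\leq(1-n^{-1/(\gamma-1)})\,n^\gamma/\gamma!$. We now conclude as in the proof of Theorem~\ref{th:main}, with Lemma~\ref{lem:total} in place of Theorem~\ref{th:LB}.
\end{proof}

\section{Concluding remarks}

Our results leave two questions open. The first concerns the transition at $\gamma=\Theta(\log n)$. Suppose that $n\to\infty$ and that $n^{1/(\gamma-1)}$ tends to a constant $z>1$. Theorem~\ref{th:UB} gives $p(n,\gamma)\leq1-1/z+o(1)$. On the other hand, if $q<z$ is a prime power, then $n/N\to\infty$ in the construction of $G(n,\gamma,q)$. The factor $2$ in \eqref{eq:subspace} can then be replaced by $1+o(1)$, which gives $p(n,\gamma)\geq\prod_{i\geq1}(1-q^{-i})-o(1)$.

\begin{question}
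If $n\to\infty$ and $n^{1/(\gamma-1)}\to z>1$, is it true that
\[
p(n,\gamma)\leq\prod_{i\geq1}(1-z^{-i})+o(1)\,?
\]
\end{question}

The second concerns the gap in Theorem~\ref{th:large}. The factor $\log(L+2)$ in our lower bound arises because a minimum dominating set of a disjoint union must have a prescribed number of vertices in each component. A connected construction might avoid this loss.

\begin{question}
Is there a constant $C$ such that $p(n,\gamma)\geq\exp\big(-C\gamma/\log(n/\gamma)\big)$ whenever $\log n\leq\gamma\leq n/2$?
\end{question}

\end{document}
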